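\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\O{{\mathcal O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Albanese morphism of a log canonical pair]{How far can the Albanese morphism of a log canonical pair be from an algebraic fiber space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,\Delta)$ be a projective pair in characteristic $p>0$ such that $-(K_X+\Delta)$ is nef. We prove that the Albanese morphism is surjective with connected fibers if its generic fiber is $F$-pure, or is log canonical and has a log resolution. Nothing is assumed about the geometric fibers. The Albanese morphism is an algebraic fiber space unless some log canonical place is inseparable over its Stein factorization, and we show that this exception occurs in every characteristic. As a consequence, Zhang's fiber space theorem holds for log canonical threefolds if and only if $p>2$.
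\end{abstract}
\maketitle

\section{Introduction}
A nef anti-canonical divisor places strong restrictions on the Albanese morphism. In characteristic zero, Zhang proved that if $(X,\Delta)$ is a projective log canonical pair and $-(K_X+\Delta)$ is nef, then the Albanese morphism $a$ of $X$ is an algebraic fiber space \cite[Corollary~2]{Zha05}. In characteristic $p>0$, following work of Wang on threefolds \cite{Wan16}, Ejiri obtained the same conclusion when the geometric generic fiber of $a$ is $F$-pure \cite[Theorem~1.1]{Eji19}.

Later work allows bad geometric fibers, but requires $(X,\Delta)$ to be strongly $F$-regular. For such pairs, Ejiri and Patakfalvi showed that $a$ is surjective with connected fibers \cite[Theorem~1.3]{EP23}. Fan and Zhang recently showed that it is an algebraic fiber space, and even locally trivial after an isogeny \cite[Theorem~1.2 and Corollary~1.3]{FZ26}. The theorems of \cite{Eji19,EP23,FZ26} all assume that the Cartier index of $K_X+\Delta$ is prime to $p$. For log canonical pairs, local triviality fails already in characteristic zero \cite{BFPT}.

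Our aim is to treat log canonical pairs, with no condition on the geometric fibers or on the index. We work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a projective pair such that $-(K_X+\Delta)$ is nef. Let $X\to Y\to A$ be the Stein factorization of the Albanese morphism $a$, and let $X_\eta$ be the generic fiber over the image of $a$. Assume that
\begin{itemize}
\item[$(*)$] $(X_\eta,\Delta|_{X_\eta})$ is $F$-pure, or it is log canonical and has a log resolution.
\end{itemize}
Then:
\begin{itemize}
\item[$(1)$] The morphism $a$ is surjective and $Y\to A$ is purely inseparable. In particular, the fibers of $a$ are connected.
\item[$(2)$] If $a$ is not an algebraic fiber space, then there are a finite purely inseparable morphism $B\to Y$ of degree greater than one from an abelian variety, and a log canonical place $E$ of $(X,\Delta)$ dominating $Y$, such that $E\dashrightarrow Y$ factors through $B$.
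\end{itemize}
\end{thm}

\begin{cor}\label{cor:fib}
In the situation of Theorem~\ref{thm:main}, $a$ is an algebraic fiber space in each of the following cases:
\begin{itemize}
\item[(a)] $X\to a(X)$ is separable;
\item[(b)] $(X_\eta,\Delta|_{X_\eta})$ is klt;
\item[(c)] $\dim A\le1$;
\item[(d)] $\dim A=\dim X-1$ and $p>2$.
\end{itemize}
\end{cor}

An $F$-pure geometric generic fiber is reduced, and its $F$-purity descends to $X_\eta$. Hence (a) contains \cite[Theorem~1.1]{Eji19}. Strongly $F$-regular pairs are $F$-pure and klt, so (b) contains \cite[Corollary~1.3]{FZ26}.

One might expect that the situation of Theorem~\ref{thm:main}~(2) never arises. It does, so Zhang's theorem is false in every positive characteristic, and the word ``geometric'' cannot be deleted from Ejiri's theorem.

\begin{thm}\label{thm:ex}
For every $p$ there is a projective pair $(X,\Delta)$, which is $F$-pure and plt, such that $-(K_X+\Delta)$ is nef and the Stein factorization $Y$ of the Albanese morphism is a smooth surface of Kodaira dimension one. One can arrange either of the following:
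\begin{itemize}
\item[$(1)$] $\dim X=p+1$, $\Delta$ is a prime divisor and $K_X+\Delta\sim_{\mathbb Q}0$; moreover, if $p=2$, then $X$, $\Delta$ and $X\to Y$ are smooth;
\item[$(2)$] the Cartier index of $K_X+\Delta$ is prime to $p$.
\end{itemize}
\end{thm}

In low dimensions we obtain the following unconditional statement.

\begin{cor}\label{cor:low}
Let $(X,\Delta)$ be a projective log canonical pair with $-(K_X+\Delta)$ nef. If $\dim X\le4$, then $a$ is surjective with connected fibers. If $\dim X\le3$, then $a$ is an algebraic fiber space unless $\dim X=3$ and $p=2$, in which case there is a counterexample.
\end{cor}

We have not been able to remove the log resolution from $(*)$ when the generic fiber has dimension at least four and is not $F$-pure. It is used only in Lemma~\ref{lem:split}.

For the proof, we filter the section ring of the generic fiber by the slopes of direct images, and extract a valuation from this filtration. The trace map of Frobenius shows that the valuation is trivial or gives a log canonical place. The residue field of the valuation then controls the base. The use of Harder--Narasimhan filtrations of section rings comes from K-stability \cite{CP21,XZ20}, and the use of trace maps to bound direct images follows \cite{Eji19,EP23}. Measuring the log discrepancy of a valuation by trace maps is an idea of Canton \cite{Can}.

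\section{Notation and conventions}
A \textit{variety} is an integral separated scheme of finite type over $k$. An \textit{algebraic fiber space} is a projective morphism $f:X\to Y$ with $f_*\O_X=\O_Y$. The Albanese morphism is the universal \textit{morphism} to an abelian variety. We write $F$ for the absolute Frobenius morphism, and put $q=p^e$ and $q'=p^{e'}$.

A \textit{pair} $(X,\Delta)$ consists of a normal variety and an effective $\mathbb Q$-Weil divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier. For a prime divisor $E$ on a normal birational model, $\ld(E)$ denotes its log discrepancy, and $E$ is a \textit{log canonical place} if $\ld(E)=0$. The pair is \textit{$F$-pure} if $\O_X\to F^e_*\O_X(\lfloor(q-1)\Delta\rfloor)$ splits locally for all $e$. Such pairs are log canonical \cite[Theorem~3.3]{HW02}.

Valuations are real valued and may be trivial. If $v$ has a center on $X$ and $mD$ is Cartier, then $v(D)$ is $1/m$ times the value of a local equation of $mD$ at the center.

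\section{Slopes and trace maps}
\subsection{Slopes}\label{sub:slope}
Let $T$ be a normal projective variety of dimension $d\ge1$, with an ample divisor $H$. Slopes are taken with respect to $H$. We ignore subsets of codimension two, and take pullbacks and tensor products modulo torsion. For a torsion-free coherent sheaf $\mathcal E$, put
$$\ell(\mathcal E):=\lim_{e\to\infty}p^{-e}\mu_{\min}(F^{e*}\mathcal E),\qquad \ell(0):=\infty .$$
For $e\gg0$ the Harder--Narasimhan factors of $F^{e*}\mathcal E$ are strongly semistable, and tensor products of strongly semistable sheaves are strongly semistable \cite[Theorems~2.7 and~6.1]{Lan04}. These results are stated for smooth varieties with nef polarizations. They extend to $T$ by a generically \'etale alteration \cite{deJ96}, because Harder--Narasimhan filtrations commute with finite separable pullback. We use the following standard consequences.
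\begin{itemize}
\item[(L1)] If $\mathcal E\to\mathcal E'$ is generically surjective, then $\ell(\mathcal E')\ge\ell(\mathcal E)$. An extension of $\mathcal E'$ by $\mathcal E''$ has $\ell\ge\min\{\ell(\mathcal E'),\ell(\mathcal E'')\}$.
\item[(L2)] $\ell(\mathcal E\otimes\mathcal E')\ge\ell(\mathcal E)+\ell(\mathcal E')$ and $\ell(F^*\mathcal E)=p\,\ell(\mathcal E)$.
\item[(L3)] $\ell(\mathcal E)\le\mu_{\min}(\mathcal E)$. If $\pi:T'\to T$ is a finite cover by a normal variety, polarized by $\pi^*H$, then $\ell(\pi^*\mathcal E)=\deg\pi\cdot\ell(\mathcal E)$.
\end{itemize}
Suppose that $\ell(\mathcal E)\ge0$ and that the Harder--Narasimhan factors of $\mathcal E$ are strongly semistable. We write $\mathcal E^+$ for the step of the filtration formed by the factors of positive slope. Then $\ell(\mathcal E^+)>0$, and $\mathcal E/\mathcal E^+$ is zero or semistable of slope zero.

On the smooth locus of $T$, let $\mathcal I$ be the kernel of the ring homomorphism $F^{e*}F^e_*\O_T\to\O_T$. Then $\mathcal I^j/\mathcal I^{j+1}$ is a locally free quotient of $S^j\Omega_T$, and it vanishes for $j>d(q-1)$. The $\mathcal I$-adic filtration of $F^{e*}F^e_*\mathcal E$ has factors $\mathcal E\otimes\mathcal I^j/\mathcal I^{j+1}$. By (L1) and (L2),
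\begin{equation}\label{eq:push}
\ell(F^e_*\mathcal E)\ge q^{-1}\ell(\mathcal E)\qquad\text{if }\ \ell(\Omega_T)\ge0.
\end{equation}

\subsection{Trace maps}\label{sub:trace}
Let $X$ be a normal variety. Fix a nonzero rational top form $\omega$ and put $K_X:=\dv\omega$. Define $\phi:k(X)\to k(X)$ by $C(s\omega)=\phi(s)\omega$, where $C$ is the Cartier operator. Then $\phi$ is additive and $\phi(g^ps)=g\phi(s)$. For an integral Weil divisor $D$, it induces
\begin{equation}\label{eq:trace}
\phi^e:F^e_*\O_X(qD-(q-1)K_X)\to\O_X(D).
\end{equation}
By duality, the local homomorphisms $F^e_*\O_X(D)\to\O_X$ are exactly the maps $\phi^e(\sigma\,\cdot\,)$ with $\dv\sigma\ge(q-1)K_X+D$. By induction on $i$,
\begin{equation}\label{eq:iterate}
\phi^e(\sigma)=1\quad\Longrightarrow\quad\phi^{ei}\bigl(\sigma^{(q^i-1)/(q-1)}\bigr)=1 .
\end{equation}

\section{A log canonical place defined by slopes}\label{sec:val}
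In this section $(X,\Delta)$ is a projective pair with $N:=-(K_X+\Delta)$ nef, and $f:X\to T$ is a surjective morphism to a variety as in Subsection~\ref{sub:slope}. We assume that $\ell(\Omega_T)\ge0$ and that the generic fiber $X_\eta$ of $f$ satisfies $(*)$.

For a field $\kappa\supseteq k(T)$, put $\Lambda_{e,e'}(\kappa):=\kappa^{1/q}\otimes_\kappa\kappa^{1/q'}$. The generic stalk of $F^{e'*}F^e_*\O_T$ is $\Lambda_{e,e'}(k(T))$. Let $\mathcal J_{e,e'}$ be the torsion-free quotient of this sheaf whose generic stalk is the image of $\Lambda_{e,e'}(k(T))$ in $\Lambda_{e,e'}(k(X))$. Our goal is the following.

\begin{thm}\label{thm:place}
There is an $E$, equal either to $X$ or to a log canonical place dominating $T$, with the following property for all $e,e'\ge1$. Let $\mathcal P\subseteq\mathcal J_{e,e'}$ be a subsheaf with $\ell(\mathcal P)>0$. If $\xi\in\Lambda_{e,e'}(k(T))$ maps into $\mathcal P_\eta$, then $\xi$ maps to zero in $\Lambda_{e,e'}(k(E))$.
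\end{thm}

\subsection{The slope filtration}
For a $\mathbb Q$-Weil divisor $D$ on $X$, put $\mathcal R(D):=f_*\O_X(\lfloor D\rfloor)$, and let $R(D)\subseteq k(X)$ be its generic stalk. For $s\in R(D)$, define
$$G_D(s):=\sup\{\ell(\mathcal E)\mid\mathcal E\subseteq\mathcal R(D),\ s\in\mathcal E_\eta\}.$$
This is finite if $s\ne0$, and nonnegative if $s$ is a global section. From (L1), (L2), \eqref{eq:push} and \eqref{eq:trace} we obtain:
\begin{itemize}
\item[(G1)] $G_D(s+s')\ge\min\{G_D(s),G_D(s')\}$, and $G_D(cs)=G_D(s)$ for $c\in k(T)^\times$;
\item[(G2)] $G_{D+D'}(ss')\ge G_D(s)+G_{D'}(s')$;
\item[(G3)] if $D'\ge D$ is integral and $s\in R(qD+(q-1)N)$, then
$$G_{D'}(\phi^es)\ge q^{-1}G_{qD+(q-1)N}(s).$$
\end{itemize}
By (G2), the limit $\widehat G_D(s):=\lim_jG_{jD}(s^j)/j\in[G_D(s),\infty]$ exists. It satisfies (G2) and $\widehat G_{jD}(s^j)=j\widehat G_D(s)$. Taking $j$ to be a power of $p$, we see that it also satisfies (G1).

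Fix an effective ample Cartier divisor $L$ whose support contains the singular locus of $X$ and the supports of $K_X$ and $\Delta$. Put
$$S:=\bigcup_mR(mL),\qquad\lambda:=\widehat G_L(1).$$
Thus $\Spec S=X_\eta\setminus\Supp L$. The ring $S$ is an $F$-finite regular domain with fraction field $k(X)$, and $\phi^e$ generates $\mathrm{Hom}_S(F^e_*S,S)$.

The number $\lambda$ is finite. Indeed, let $X'$ be the normalization of the closure in $X$ of a closed point of $\Spec S$. Let $X'\to T'\xrightarrow{\pi}T$ be the Stein factorization, and let $L'$ be the pushforward of $L|_{X'}$ to $T'$. If $\mathcal E\subseteq\mathcal R(mL)$ and $1\in\mathcal E_\eta$, restriction to $X'$ gives a nonzero map $\pi^*\mathcal E\to\O_{T'}(mL')$. By (L3), $\deg\pi\cdot\ell(\mathcal E)\le mL'\cdot(\pi^*H)^{d-1}$.

Call $u:S\to\mathbb R\cup\{\infty\}$ an \textit{order function} if $u(0)=\infty$, $u$ vanishes on $k(T)^\times$, and
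$$u(s+s')\ge\min\{u(s),u(s')\},\quad u(ss')\ge u(s)+u(s'),\quad u(s^j)=ju(s).$$
By (G2), the sequence $\widehat G_{mL}(s)-m\lambda$ is nondecreasing in $m$. Its limit
$$w(s):=\lim_{m\to\infty}\bigl(\widehat G_{mL}(s)-m\lambda\bigr)$$
is an order function. The next lemma is a form of the usual construction of a point in the Shilov boundary of a norm (cf.\ \cite{Ber90}).

\begin{lem}\label{lem:peak}
There are an order function $v$ with $v(ss')=v(s)+v(s')$ for all $s,s'$, and a net $(g_\alpha)$ in $S$ with $w(g_\alpha)<\infty$, such that
$$w(g_\alpha^js)-jw(g_\alpha)\longrightarrow v(s)\qquad\text{for all }s\in S\text{ and }j\ge1.$$
\end{lem}
\begin{proof}
For a function $u$ with $u(g)<\infty$, put $u_g(s):=u(gs)-u(g)$. Let $\mathcal W$ be the closure of $\{w_g\mid w(g)<\infty\}$ in the compact space $\prod_{s\in S}[w(s),\infty]$. Since $(w_h)_g=w_{hg}$, the set $\mathcal W$ is stable under $u\mapsto u_g$. The order functions in $\mathcal W$ include $w$ and are closed under suprema of chains. Let $v$ be a maximal one.

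If $v(g)<\infty$, then $v\le v_g\le v_{g^2}\le\cdots$, and the limit is an order function in $\mathcal W$. Hence $v_g=v$, that is, $v(gs)=v(g)+v(s)$. This equality is clear if $v(g)=\infty$.

Choose a net with $w_{g_\alpha}\to v$. Passing to a subnet, we may assume that $w_{g_\alpha^j}$ converges to some $u_j\in\mathcal W$ for every $j$. Then $v=u_1\le u_2\le\cdots$, and
$$u_{i+j}(ss')\ge u_i(s)+u_j(s'),\qquad u_{ij}(s^i)=iu_j(s).$$
So $\sup_ju_j$ is an order function in $\mathcal W$. By maximality, $u_j=v$ for all $j$.
\end{proof}

\subsection{Compatibility with the trace map}
Fix $v$ and $(g_\alpha)$ as above. For an integer $t\ge0$ and $x\in S$, put
$$\gamma_t(x):=\liminf_{m\to\infty}\bigl(G_{mL-tK_X}(x)-m\lambda\bigr).$$
Note that $\gamma_0\le w$. The trace map gives a bound in the other direction.

\begin{lem}\label{lem:est}
Suppose that $\sigma\in k(X)$ satisfies $\phi^e(\sigma)=1$. Let $\varepsilon>0$ be rational, and let $b>0$ be an integer such that $b\varepsilon\in\mathbb Z$ and $bN$ is Cartier. Let $0\ne h\in H^0(X,b(N+\varepsilon L))$. If $0\ne x\in S$ and
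$$y:=(x^{q-1}\sigma)^b\,h^{-(q-1)(t+1)}\in S,$$
then for every $j\ge1$,
$$\liminf_\alpha\bigl(\gamma_t(g_\alpha^jx)-jw(g_\alpha)\bigr)\ge\frac{v(y)}{b(q-1)}-(t+1)\varepsilon\lambda .$$
\end{lem}
\begin{proof}
Put $z:=x^{q-1}\sigma$, $D:=mL+tN$ and $m':=b(q-1)(m-(t+1)\varepsilon)$. For $m\gg0$ we have $x\in R(D)$ and $y\in R(m'L)$. Moreover, $z^b=yh^{(q-1)(t+1)}$ and
$$b(q-1)(D+N)=m'L+(q-1)(t+1)\,b(N+\varepsilon L).$$
Since $h$ is a global section, it follows that $z\in R((q-1)(D+N))$ and
$$b\,\widehat G_{(q-1)(D+N)}(z)\ge\widehat G_{m'L}(y).$$
By \eqref{eq:iterate}, $\phi^{ei}$ sends $xz^{(q^i-1)/(q-1)}\in R(q^iD+(q^i-1)N)$ to $x$. As $mL-tK_X\ge D$, (G2) and (G3) give
$$G_{mL-tK_X}(x)\ge q^{-i}\Bigl(G_D(x)+G_{(q^i-1)(D+N)}\bigl(z^{(q^i-1)/(q-1)}\bigr)\Bigr).$$
Letting $i\to\infty$, we get $G_{mL-tK_X}(x)\ge\widehat G_{m'L}(y)/(b(q-1))$. Subtracting $m\lambda$ and letting $m\to\infty$, we get
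$$\gamma_t(x)\ge\frac{w(y)}{b(q-1)}-(t+1)\varepsilon\lambda .$$
Now replace $x$ by $g_\alpha^jx$, which multiplies $y$ by $g_\alpha^{jb(q-1)}$, and apply Lemma~\ref{lem:peak}.
\end{proof}

\begin{lem}\label{lem:val}
The function $v$ extends to a valuation of $k(X)$ that is trivial on $k(T)$. With $\beta:=v(K_X+\Delta)$, we have
\begin{equation}\label{eq:ld}
v(\phi^es)+\beta\ge q^{-1}\bigl(v(s)+\beta\bigr)\qquad(s\in k(X),\ e\ge1).
\end{equation}
\end{lem}
\begin{proof}
Take $t=0$ and $j=1$ in Lemma~\ref{lem:est}. Since $\gamma_0\le w$, we obtain
\begin{equation}\label{eq:t0}
v(x)\ge\frac{v(y)}{b(q-1)}-\varepsilon\lambda .
\end{equation}
Let $0\ne s\in S$. As regular $F$-finite rings are strongly $F$-regular, there are $e$ and $\sigma\in sS$ with $\phi^e(\sigma)=1$. Choose $\varepsilon$ so large that $N+\varepsilon L\ge0$, and take $h=x=1$. Then \eqref{eq:t0} gives $v(\sigma)<\infty$, so $v(s)<\infty$. Hence $v$ extends to a valuation. It has a center $\zeta\in X_\eta$.

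Now let $\sigma\in k(X)$ be any element with $\phi^e(\sigma)=1$, and let $\varepsilon>0$ be any rational number. Since $N+\varepsilon L$ is ample, we can choose $b$ and $h$ so that $h$ generates $\O_X(b(N+\varepsilon L))$ at $\zeta$. Then $v(h)=b(\beta-\varepsilon v(L))$. In the notation of Lemma~\ref{lem:est}, for any $t$,
\begin{equation}\label{eq:y}
\frac{v(y)}{b(q-1)}=v(x)+\frac{v(\sigma)}{q-1}-(t+1)\bigl(\beta-\varepsilon v(L)\bigr).
\end{equation}
Choose $x\neq0$ in $S$ so that $y\in S$. Combining \eqref{eq:t0} with \eqref{eq:y} and letting $\varepsilon\to0$, we find $v(\sigma)\le(q-1)\beta$. For $\sigma=s/\phi^e(s)^q$, this is \eqref{eq:ld}.
\end{proof}

\begin{lem}\label{lem:split}
There is a $\sigma\in k(X)$ with $\phi(\sigma)=1$ and $v(\sigma)=(p-1)\beta$.
\end{lem}
\begin{proof}
By \eqref{eq:ld}, it suffices to achieve $v(\sigma)\ge(p-1)\beta$.

Suppose that the generic fiber is log canonical with a log resolution $\nu:X'\to X_\eta$. Then there is a reduced simple normal crossing divisor $D'$ with $K_{X'}+D'\ge\nu^*(K_X+\Delta)$. The pair $(X',D')$ is $F$-pure. Hence there is a $\sigma$ with $\phi(\sigma)=1$ and $\dv\sigma\ge(p-1)(K_{X'}+D')$ near the center of $v$ on $X'$. This $\sigma$ works.

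Suppose that the generic fiber is $F$-pure. For each $e$ there is a $\sigma_e$ with $\phi^e(\sigma_e)=1$ and $\dv\sigma_e\ge(q-1)K_X+\lfloor(q-1)\Delta\rfloor$ near $\zeta$. Fix $0\ne c\in\O_{X,\zeta}$ vanishing on $\Supp\Delta$. Then $v(\sigma_e)\ge(q-1)\beta-v(c)$. Put $\sigma'_e:=\phi^{e-1}(\sigma_e)$. We have $\phi(\sigma_e')=1$, and \eqref{eq:ld} gives
$$v(\sigma'_e)\ge(p-1)\beta-p^{1-e}v(c).$$
By \eqref{eq:trace}, all the $\sigma_e'$ lie in the finitely generated module $M:=\O_X((1-p)K_X)_\zeta$. On $M$ the valuation takes only finitely many values below any given bound, because $M/\mathfrak m_\zeta^iM$ has finite length and $v(\mathfrak m_\zeta^iM)\to\infty$. Thus $\sigma_e'$ works for $e\gg0$.
\end{proof}

\subsection{The residue field}
Let $\kappa$ be the residue field of $v$ and $\Gamma$ its value group. The numerical test for Abhyankar valuations used below is due to Datta and Smith \cite{DS}.

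\begin{lem}\label{lem:abh}
If $v$ is nontrivial, there is a log canonical place $E$ dominating $T$ such that $k(T)\subseteq\kappa\subseteq k(E)$.
\end{lem}
\begin{proof}
Put $n:=\dim X$ and $r:=\dim_{\mathbb Q}\Gamma\otimes\mathbb Q$. With $\sigma$ as in Lemma~\ref{lem:split}, the map $\tau(s):=\phi(\sigma s)^p$ is $k(X)^p$-linear. It satisfies $\tau(1)=1$ and, by \eqref{eq:ld}, $v(\tau s)\ge v(s)$. So for every $x\ne0$, the map $s\mapsto x\tau(s/x)$ is a projection onto $k(X)^px$ that does not decrease $v$. Splitting off one line at a time, we find a basis $(e_i)$ of $k(X)$ over $k(X)^p$ with $v(\sum c_ie_i)=\min v(c_ie_i)$ for all $c_i\in k(X)^p$. Sorting the $e_i$ by their values modulo $p\Gamma$ gives
$$p^n\le[\Gamma:p\Gamma]\,[\kappa:\kappa^p]\le p^{\,r+\mathrm{trdeg}(\kappa/k)}.$$
Hence equality holds in Abhyankar's inequality $r+\mathrm{trdeg}(\kappa/k)\le n$. It follows that $\Gamma$ and $\kappa/k$ are finitely generated \cite[Corollary~2.2]{KK05}.

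Choose $x_1,\dots,x_r$ whose values form a basis of $\Gamma$, and lifts $x_{r+1},\dots,x_n$ of a separating transcendence basis of $\kappa/k$. Values and residues show that these form a $p$-basis of $k(X)$. We may therefore write $\omega=\rho\,\theta$, where $\theta:=\bigwedge_i dx_i/x_i$ and $\rho\in k(X)$. Since $C\theta=\theta$, we have $\phi(\rho^{-1})=\rho^{-1}$, and \eqref{eq:ld} gives $v(\rho)\le\beta$.

We apply the theorem of Knaf and Kuhlmann \cite[Theorem~1.1]{KK05}. It says that, given finitely many elements of the valuation ring, $v$ is centered at a smooth point of codimension $r$ on some model, at which these elements are units times monomials in regular parameters $t_1,\dots,t_r$. We may thus arrange that the local ring $\O'$ of this point dominates $\O_{X,\zeta}$ and has residue field $\kappa$. We may also arrange that the $x_i$, the function $\rho$, and a local equation of a multiple of $K_X+\Delta$ are units times Laurent monomials.

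The $v(t_j)$ then form a basis of $\Gamma$. So the exponent matrix of $x_1,\dots,x_r$ is unimodular, and $x_{r+1},\dots,x_n$ are units. Consequently $\theta$ generates the module of top forms with logarithmic poles along the divisors $E_j:=\{t_j=0\}$. Thus $\ld(E_j)=\ord_{E_j}(\rho)-\ord_{E_j}(K_X+\Delta)$, and
$$\sum_jv(t_j)\ld(E_j)=v(\rho)-\beta\le0 .$$
Since the generic fiber is log canonical, every $\ld(E_j)$ is zero. The divisor $E$ obtained by blowing up the closed point of $\Spec\O'$ has $\ld(E)=\sum_j\ld(E_j)=0$ and $k(E)\supseteq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:place}]
Take $E:=X$ if $v$ is trivial, and take $E$ from Lemma~\ref{lem:abh} otherwise. It suffices to show that the image $\bar\xi$ of $\xi$ in $\Lambda_{e,e'}(\kappa)$ vanishes. Write $\xi=\sum_ic_i^{1/q}\otimes d_i^{1/q'}$ with $c_i,d_i\in k(T)$, and put
$$\Theta(x):=\sum_id_i\,\phi^e(c_ix)^{q'}\qquad(x\in k(X)).$$
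Then $\Theta(g^qx)=g^{q'}\Theta(x)$. Also, $\Theta(x)^{1/q'}$ is the image of $\xi$ under $\phi^e(x\,\cdot\,)\otimes\mathrm{id}$, so $\Theta$ depends only on the image of $\xi$ in $\Lambda_{e,e'}(k(X))$.

For $\mathcal E\subseteq\mathcal R(qmL-(q-1)K_X)$, multiplication followed by $\phi^e$ gives a map $F^e_*\O_T\otimes F^e_*\mathcal E\to\mathcal R(mL)$. Pull it back by $F^{e'}$ and compose with the $q'$-th power map. By the preceding remark, the result factors through a map
$$\mathcal J_{e,e'}\otimes F^{e'*}F^e_*\mathcal E\to\mathcal R(q'mL),\qquad\xi\otimes x\mapsto\Theta(x).$$
Restricting to $\mathcal P$ and using (L1), (L2) and \eqref{eq:push}, we obtain
$$G_{q'mL}(\Theta x)\ge\ell(\mathcal P)+\tfrac{q'}{q}\,G_{qmL-(q-1)K_X}(x).$$
Hence $w(\Theta x)\ge\ell(\mathcal P)+\frac{q'}q\gamma_{q-1}(x)$ for $x\in S$.

Apply this to $g_\alpha^qx$ and subtract $q'w(g_\alpha)$. The left side tends to $v(\Theta x)$. On the right side, use Lemma~\ref{lem:est} and \eqref{eq:y} for the element $\sigma$ of Lemma~\ref{lem:split} (so the exponent there is $p$), with $j=q$ and $t=q-1$. This gives
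$$v(\Theta x)\ge\ell(\mathcal P)+\tfrac{q'}q\bigl(v(x)-(q-1)\beta\bigr)-q'\varepsilon\bigl(\lambda-v(L)\bigr)$$
whenever $x$ and the associated $y$ lie in $S$. Replacing $x$ by $g^qx$ adds $q'v(g)$ to both sides. So the inequality holds for all $x\in k(X)^\times$, and we may let $\varepsilon\to0$.

Put $\sigma_e:=\sigma^{(q-1)/(p-1)}$, so that $v(\sigma_e)=(q-1)\beta$. By \eqref{eq:iterate} and \eqref{eq:ld}, the map $\phi^e(\sigma_e\,\cdot\,)$ induces a nonzero $\kappa$-linear map $\psi:\kappa^{1/q}\to\kappa$. If $v(s)\ge0$, we have shown that $v(\Theta(\sigma_es))\ge\ell(\mathcal P)>0$. In other words, $\psi(\bar s^{1/q}\,\cdot\,)\otimes\mathrm{id}$ kills $\bar\xi$. Every $\kappa$-linear functional on the finite extension $\kappa^{1/q}$ has the form $\psi(\bar s^{1/q}\,\cdot\,)$. Therefore $\bar\xi=0$.
\end{proof}

\section{Pairs with nef anti-canonical divisor}
We first use Theorem~\ref{thm:place} to control the canonical divisor of the base.

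\begin{prop}\label{prop:base}
Under the assumptions of Section~\ref{sec:val}, $K_T\cdot H^{d-1}=0$.
\end{prop}
\begin{proof}
Since $\ell(\Omega_T)\ge0$, we have $K_T\cdot H^{d-1}\ge0$. Suppose that the inequality is strict. Given $e$, choose $e'\ge e$ so large that the Harder--Narasimhan factors of
$$\mathcal A:=F^{e'*}F^e_*\O_T\qquad\text{and}\qquad\mathcal B:=F^{(e'-e)*}\Omega_T$$
are strongly semistable. We estimate the rank of $\mathcal Q:=\mathcal A/\mathcal A^+$ in two ways.

The subsheaves $\mathcal A^j:=F^{(e'-e)*}\mathcal I^j$ of $\mathcal A$ have $\ell\ge0$. Let $\mathcal Q^j$ be the saturation of the image of $\mathcal A^j$ in $\mathcal Q$. It has nonnegative degree, hence degree zero. So $\mathcal Q^j/\mathcal Q^{j+1}$ is zero or semistable of slope zero. By (L2), the generically surjective map $S^j\mathcal B\to\mathcal Q^j/\mathcal Q^{j+1}$ factors through $S^j(\mathcal B/\mathcal B^+)$. As $\mathcal B$ has positive degree, $\mathcal B/\mathcal B^+$ has rank at most $d-1$. Summing over $0\le j\le d(q-1)$, we get
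$$\rank\mathcal Q\le(dq)^{d-1}.$$

Let $E$ be as in Theorem~\ref{thm:place}. Then $\mathcal A^+_\eta$ maps to zero in $\Lambda_{e,e'}(k(E))$. The image of $\mathcal A_\eta$ spans $\bigl(k(E)k(T)^{1/q}\bigr)\otimes_{k(E)}k(E)^{1/q'}$ over $k(E)^{1/q'}$. Hence
$$\rank\mathcal Q\ge[k(E)k(T)^{1/q}:k(E)].$$
Since $k(E)/k(T)$ is finitely generated, there is a power $q_0$ of $p$ such that $k(E)k(T)^{1/q_0}$ is separable over $k(T)^{1/q_0}$. For $q\ge q_0$, the last degree is then at least $(q/q_0)^d$. The two estimates contradict each other for large $e$.
\end{proof}

We need two known facts. A normal projective variety that is finite over a subvariety of an abelian variety and has trivial canonical divisor is an abelian variety \cite[Proposition~3.2]{EP23}. On an abelian variety, semistable sheaves are strongly semistable \cite[Theorem~2.1]{MR83}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
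We may assume that $\dim A>0$. By the universal property, if $a$ factors through a surjection from $X$ onto an abelian variety $T$, then $T\to A$ is an isomorphism.

We prove (1). Let $T$ be the normalization of $a(X)$ in the separable closure of its function field in $k(X)$. The trivial bundle $\Omega_A|_T$ maps generically onto $\Omega_T$. Hence $\ell(\Omega_T)\ge0$, and $K_T$ is linearly equivalent to an effective divisor. The generic fiber of $X\to T$ is $X_\eta$, so Proposition~\ref{prop:base} gives $K_T\sim0$. Thus $T$ is an abelian variety, and $T=A$. This means that $a$ is surjective and $Y\to A$ is purely inseparable.

We prove (2). Apply Theorem~\ref{thm:place} to $a$, and choose $e$ with $k(Y)\subseteq k(A)^{1/q}$. The normalization $A'$ of $A$ in $k(A)^{1/q}$ is an abelian variety, and $A'\to Y\to A$ is a purely inseparable isogeny. Let $\mathfrak G=\Spec k[\mathfrak G]$ be its kernel. Let $\mathfrak G_Y\subseteq\mathfrak G$ be the subgroup scheme of translations that leave $A'\to Y$ invariant. Then $A'\to Y$ factors through the abelian variety $B:=A'/\mathfrak G_Y$. We claim that $k(B)\subseteq k(E)$ inside $k(E)^{1/q}$.

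The isomorphism $\mathfrak G\times A'\cong A'\times_AA'$, $(g,x)\mapsto(x+g,x)$, identifies $F^{e*}F^e_*\O_A$ with the trivial bundle $k[\mathfrak G]\otimes\O_{A'}$. Its quotient $\mathcal J_{e,e}/\mathcal J_{e,e}^+$ is torsion-free of degree zero. A globally generated torsion-free sheaf of degree zero is trivial: a generic basis of sections has a determinant that does not vanish in codimension one. Hence
$$\mathcal J_{e,e}/\mathcal J_{e,e}^+=(k[\mathfrak G]/V)\otimes\O_{A'}$$
for a subspace $V\subseteq k[\mathfrak G]$.

For $y\in k(Y)$, the element $y\otimes1-1\otimes y$ vanishes in $\Lambda_{e,e}(k(X))$, so it lies in $V\otimes k(A')$. This element is the function $y(x+g)-y(x)$. Therefore the subscheme of $\mathfrak G$ defined by $V$ is contained in $\mathfrak G_Y$. On the other hand, Theorem~\ref{thm:place} with $\mathcal P=\mathcal J_{e,e}^+$ shows that $V$ maps to zero in $\Lambda_{e,e}(k(E))$. So the two natural morphisms $\Spec\Lambda_{e,e}(k(E))\to A'$ differ by a point of $\mathfrak G_Y$, and they agree after projection to $B$. Thus every $y\in k(B)$ satisfies $y\otimes1=1\otimes y$ in $\Lambda_{e,e}(k(E))$, which means that $y\in k(E)$. This proves the claim.

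Suppose that $a$ is not an algebraic fiber space. Then $Y$ is not an abelian variety, so $B\to Y$ has degree greater than one. Since $k(Y)$ is algebraically closed in $k(X)$, the claim excludes $E=X$. Hence $E$ is a log canonical place with a dominant rational map to $B$ over $A$. This is a map over $Y$, because $Y\to A$ is purely inseparable.
\end{proof}

\begin{rem}
The proof uses nefness only to know that the stable base locus of $N+\varepsilon L$ misses $X_\eta$ for all rational $\varepsilon>0$. Theorem~\ref{thm:main} holds under this weaker assumption.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:fib}]
Cases (a) and (b) follow from Theorem~\ref{thm:main}~(1) and~(2), respectively. In case (c), $Y$ is a point or a purely inseparable cover of an elliptic curve, so it is an abelian variety and $Y=A$.

In case (d), $X_\eta$ is a regular projective curve with field of constants $k(Y)$, so $\deg\Delta|_{X_\eta}\le-\deg K_{X_\eta}\le2$. A log canonical place $E$ dominating $Y$ is a point of coefficient one in $\Delta|_{X_\eta}$. Hence $[k(E):k(Y)]\le2<p$, and Theorem~\ref{thm:main}~(2) applies.
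\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
If $\dim A>0$ and $\dim X\le4$, then $\dim X_\eta\le3$, so a log resolution exists by \cite{CP}. Thus Theorem~\ref{thm:main} applies. If $\dim X\le3$, then $\dim A\le1$, or $\dim A=\dim X$, or $(\dim X,\dim A)=(3,2)$. These cases are covered by Corollary~\ref{cor:fib}~(c), (b) and, for $p>2$, (d). The counterexample is Theorem~\ref{thm:ex}~(1).
\end{proof}

\section{Albanese morphisms that are not algebraic fiber spaces}
We now prove Theorem~\ref{thm:ex}. The foliation on the base is of the kind used by Moret-Bailly \cite{MB81}. For $p=2$, the example is related to Tanaka's $\mathbb P^1$-bundles with an inseparable multisection \cite[Section~3]{Tan}.

We use the following standard facts \cite{Eke87}. Let $\mathcal F$ be a saturated $p$-closed subsheaf of rank one of the tangent sheaf of a smooth variety $P$, and let $\pi:P\to P/\mathcal F$ be the quotient. Then $P/\mathcal F$ is normal, it is smooth where $\mathcal F$ is a subbundle, and
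$$\pi^*K_{P/\mathcal F}\sim K_P-(p-1)c_1(\mathcal F).$$
A prime divisor $D$ satisfies $\pi^*\pi(D)=D$ if it is invariant under $\mathcal F$, and $\pi^*\pi(D)=pD$ otherwise.

\subsection{The construction}
Let $B$ be the square of a supersingular elliptic curve. It has a basis $\theta_1,\theta_2$ of commuting invariant vector fields with $\theta_i^p=0$. Let $M_0$ be the pullback of a line bundle of degree two on one factor, and let $s_1,s_2$ be generating sections. Put $M:=M_0^{\otimes p}$, and use only those local trivializations of $M$ that come from $M_0$. The twisted vector field
$$\theta:=s_1^p\theta_1+s_2^p\theta_2\in H^0(B,T_B\otimes M)$$
vanishes nowhere, and $\theta^p=0$ in each trivialization. So $Y:=B/\theta$ is a smooth surface. Since $K_Y$ pulls back to $(p-1)M$, its Kodaira dimension is one.

For $n\ge1$, let $P:=\mathrm{Proj}_B\,\mathrm{Sym}(M\oplus\O_B^{\oplus n})$. Its tautological divisor $\Xi$ is base point free. Locally $P$ has homogeneous coordinates $x_0,\dots,x_n$, where $x_0$ generates $M$. Put $\widetilde W:=\{x_0=0\}$. Then
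$$K_P\sim-(n+1)\Xi+M,\qquad\widetilde W\sim\Xi-M.$$
Since the transition functions of $M$ are $p$-th powers, the formula
$$\partial:=x_0\theta+\sum_{i=1}^nx_i^2\frac{\partial}{\partial x_i}$$
defines a section of $T_P(\Xi)$.

Where $x_0\ne0$, this section does not vanish. On the chart $x_j\ne0$ with $j\ge1$, put $z:=x_0/x_j$ and $y_i:=x_i/x_j$. Then
$$x_j^{-1}\partial=z\theta-z\frac{\partial}{\partial z}+\sum_{i\ne0,j}y_i(y_i-1)\frac{\partial}{\partial y_i}.$$
Choose local coordinates $t,u$ on $B$ with $\theta t=0$ and $\theta u=1$, and put $w_i:=y_i/(1-y_i)$. The functions
$$t,\quad u+z,\quad z,\quad w_i,\quad w_i^{-1}$$
are eigenvectors of $x_j^{-1}\partial$ with weights $0,0,-1,-1,1$. Taking for each $i$ one of $w_i^{\pm1}$ that is regular at a given point, we obtain \'etale coordinates there. So $\partial$ defines a $p$-closed foliation, which on these charts comes from a diagonal action of $\mu_p$.

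Let $\pi:P\to X$ be the quotient, and put $W:=\pi(\widetilde W)$. Then $X$ is projective and smooth outside $W$. Along $W$, the pair $(X,W)$ is \'etale locally the toric variety $\mathbb A^{n+2}/\mu_p$ with one of its boundary divisors. Thus $p$ times any Weil divisor is Cartier, and $(X,W)$ is purely $F$-regular (divisorially $F$-regular in \cite{HW02}). This property implies $F$-pure and plt. It persists when we add a small multiple of an effective divisor not containing $W$.

\begin{lem}\label{lem:ex}
We have $\pi^*(K_X+W)\sim(p-1-n)\Xi$. The Stein factorization of the Albanese morphism of $X$ is $Y$.
\end{lem}
\begin{proof}
If $n\ge2$, then $\partial$ does not vanish in codimension one and $\widetilde W$ is invariant. So $\pi^*K_X\sim K_P+(p-1)\Xi$ and $\pi^*W=\widetilde W$. If $n=1$, then $x_1^{-1}\partial=z(\theta-\partial/\partial z)$. So $\pi^*K_X\sim K_P+(p-1)(\Xi-\widetilde W)$ and $\pi^*W=p\widetilde W$. In both cases,
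$$\pi^*(K_X+W)\sim K_P+\widetilde W+(p-1)\Xi\sim(p-1-n)\Xi .$$

A function on $B$ is killed by $\partial$ if and only if it is killed by $\theta$. Hence there is a morphism $X\to Y$, and $k(X)\cap k(B)=k(Y)$. As $k(B)$ is algebraically closed in $k(P)$, this morphism is an algebraic fiber space. Its closed fibers are set-theoretically images of $\mathbb P^n$, so the Albanese morphism factors as $X\to Y\to A$. Finally, $Y\to A$ is finite, since $Y$ is finite over the Frobenius twist of $B$.
\end{proof}

\subsection{The choice of the boundary}
\begin{proof}[Proof of Theorem~\ref{thm:ex}]
For (1), take $n:=p-1$ and $\Delta:=W$. By Lemma~\ref{lem:ex}, $K_X+\Delta\sim_{\mathbb Q}0$. If $p=2$, then $n=1$. Near $W$ the functions $t,\,u+z,\,z^2$ are then coordinates on $X$, so $X$ and $W=\{z^2=0\}$ are smooth. The foliation on $P$ maps isomorphically to the pullback of the foliation on $B$, so $P\cong X\times_YB$. Hence $X\to Y$ is smooth. This also proves (2) for $p=2$.

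To prove (2) for odd $p$, take $n:=p+2$. The divisor
$$\widetilde D:=\Bigl\{\prod_{1\le i\le n}x_i\prod_{1\le i<i'\le n}(x_i-x_{i'})=0\Bigr\}\sim\binom{n+1}2\Xi$$
has invariant components, so $\widetilde D=\pi^*D$ for a reduced divisor $D$. We claim that $K_X+W+D$ is Cartier.

It suffices to check this at a zero of $\partial$. There $z=0$ and every $y_i$ is $0$ or $1$. Let $s$ be the number of $x_1,\dots,x_n$ that are nonzero at the point. By the toric description, $-(K_X+W)$ is locally linearly equivalent to the image of the divisor of a product of $s-1$ coordinates $w_i^{-1}$ and $n-s$ coordinates $w_i$. This product has weight
$$2s-1-n\equiv2s-3\pmod p.$$
The components of $\widetilde D$ through the point have equations $w_i^{-1}$ and $w_i^{-1}-w_{i'}^{-1}$, of weight $1$, or $w_i$ and $w_i-w_{i'}$, of weight $-1$. Their product has weight
$$\binom s2-\binom{n-s+1}2\equiv2s-3\pmod p.$$
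The quotient of the two products is therefore a rational function on $X$, which proves the claim.

Put $\Delta:=W+\frac1mD$, where $m\equiv1\pmod p$ is large. Then $(X,\Delta)$ is $F$-pure and plt, and
$$m(K_X+\Delta)=(m-1)(K_X+W)+(K_X+W+D)$$
is Cartier. By Lemma~\ref{lem:ex}, $-(K_X+\Delta)$ pulls back to $\bigl(3-\frac1m\binom{n+1}2\bigr)\Xi$, so it is nef.
\end{proof}

\end{document}
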